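\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\half}{\tfrac12}

\title{\Large\bfseries Transcendence of the Probability of a Real Spectrum\\
for Products of Truncated Real Orthogonal Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract}
Consider a product of $m$ independent $N\times N$ corners of Haar orthogonal
matrices of sizes $N+L_i$. Forrester and Kumar proved that the probability of a
real spectrum is rational when every $L_i$ is even. For arbitrary $L_i$ we show
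that it is a homogeneous polynomial, with rational coefficients, in $m$ explicit
constants which depend only on the parities of the $L_i$. Conversely, these
constants are algebraic over the field generated by the probabilities for any
infinite set of values of $N$. It follows that whenever $L_1+\cdots+L_m$ is odd,
the probability is transcendental for all but finitely many $N$.

\section{Introduction}

The number of real eigenvalues of an $N\times N$ real random matrix $X$ is a
random variable, and we write $p_{N,k}^X$ for the probability that it equals $k$.
For several ensembles these probabilities have a simple arithmetic form. Edelman
\cite{Ed97} showed that for a real Ginibre matrix they lie in
$\mathbb Q(\sqrt2)$. For a product of two real Ginibre matrices, Kumar
\cite{Ku15} showed that $p_{N,N}^X$ is a rational multiple of a power of $\pi$.

This paper concerns the product $P_m=D_1\cdots D_m$, where the $D_i$ are
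independent and $D_i$ is an $N\times N$ corner of a Haar distributed element of
$O(N+L_i)$. A factor with $L_i=0$ can be absorbed into its neighbour, so we take
all $L_i\ge1$. The eigenvalue distribution for $m=1$ was found in \cite{KSZ10},
and the expected number of real eigenvalues for large $N$ was studied in
\cite{LMS21}. Forrester and Kumar \cite{FK18} expressed $p_{N,N}^{P_m}$ as a
determinant of Meijer G-functions, and deduced that it is rational when all $L_i$
are even. Forrester, Ipsen and Kumar \cite{FIK20} extended both results to every
$p_{N,k}^{P_m}$.

Much less is known once some $L_i$ is odd. For $m=1$ the probabilities are
polynomials in $1/\pi$ \cite{FK18,FIK20}. For $m\ge2$ we know only of evaluations
in low order cases, such as $p_{2,2}^{P_2}=(2\mathcal G+5)/(3\pi)$ for
$(L_1,L_2)=(1,2)$, where $\mathcal G$ is Catalan's constant; see \cite{FK18} and
the review \cite[\S2.3]{Fo25}. Even such a formula does not tell us that the
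probability is irrational.

Our purpose is to treat all parities. Let $q$ be the number of odd $L_i$, and set
\begin{equation}\label{c}
c_r=\frac1{2\pi}\int_{-\infty}^\infty\frac{y^{2r}}{(y^2+1/16)^{m-q}}
\left|\frac{\Gamma(1/4+iy)}{\Gamma(7/4+iy)}\right|^{2q}dy,
\qquad r=0,\dots,m-1 .
\end{equation}
In Section~\ref{S2} we show that every $p_{N,k}^{P_m}$ belongs to
$\mathbb Q[c_0,\dots,c_{m-1}]$ (Theorem~\ref{T1}). The rationality results above
are the case $q=0$. We also write the polynomial for $k=N$, at an arbitrary
complex argument, as an average over the eigenvalues. Section~\ref{S3} gives the
large $N$ behaviour of such averages. This is used in Section~\ref{S4} to show
that any infinite family of the $p_{N,N}^{P_m}$ determines the $c_r$ algebraically
(Theorem~\ref{T2}). For $q$ odd, $1/\pi$ is a rational combination of the $c_r$,
and we arrive at our main conclusion (Corollary~\ref{C}):
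\begin{quote}\it
If $L_1+\cdots+L_m$ is odd, then $p_{N,N}^{P_m}$ is transcendental for all
sufficiently large $N$.
\end{quote}
For even $q\ge2$ the same conclusion is shown to be equivalent to the
transcendence of at least one of the integrals \eqref{c}, which we do not prove.
In Section~\ref{S5} the constants are identified in some special cases, including
all those with $m=2$.

\section{The Probability $p_{N,N}^{P_m}$ as a Polynomial in $m$ Constants}\label{S2}

\subsection{The weight and its differential equation}

The $L_i$ are fixed from now on, and we drop the superscript $P_m$. Put
$n=\lfloor N/2\rfloor$, $a_i=L_i/2$ and $\sigma=\sum_i a_i$. For
$b=(b_1,\dots,b_m)$ put $|b|=\sum_ib_i$ and
\begin{equation}\label{M}
M_b(t)=\prod_{i=1}^m\frac{\Gamma(t)}{\Gamma(t+b_i)},\quad
Q_b(t)=\prod_{i=1}^m(t+b_i),\quad\text{so that}\quad
Q_b(t)M_b(t+1)=t^mM_b(t).
\end{equation}
Write $M=M_a$. Let $W$ be the multiplicative convolution of the functions
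$(1-u)^{a_i-1}/\Gamma(a_i)$ on $(0,1)$. It is positive, and
$\int_0^1u^{t-1}W(u)\,du=M(t)$. According to \cite[\S2]{FK18},
\begin{equation}\label{FK}
p_{N,N}=C_N\int_{1>x_1>\cdots>x_N>-1}\prod_{l=1}^NW(x_l^2)\prod_{j<k}(x_j-x_k)\,dx
=C_N\det A,\qquad C_N=\prod_{s=1}^N\frac1{M(s/2)} .
\end{equation}
Here $A=[\alpha_{2j-1,2k}]_{j\le N-n,\,k\le n}$, with the further column
$[M(j-\half)]$ when $N$ is odd, and
\begin{equation}\label{alpha}
\alpha_{j,k}=\int_{-1}^1\!\int_{-1}^1x^{j-1}y^{k-1}W(x^2)W(y^2)\,
{\rm sgn}(y-x)\,dx\,dy .
\end{equation}

We place $W$ in a family by defining, for $0<u<1$,
\[
V_\ell(u)=\sum_{j\ge0}\Res_{t=-j}\,(t+j)^\ell M(t)u^{-t},\qquad \ell=0,\dots,m-1 .
\]
Mellin inversion gives $V_0=W$. By \eqref{M}, each $V_\ell$ satisfies the
hypergeometric equation
\begin{equation}\label{ode}
\theta^mV=u\prod_{i=1}^m(\theta+1-a_i)V,\qquad\theta=u\,d/du .
\end{equation}
Moreover $V_\ell$ is a polynomial of degree $m-1-\ell$ in $\log u$. Its
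coefficients are holomorphic for $|u|<1$, and the leading one is non-zero at $u=0$.
So the $V_\ell$ form a basis of the complex solution space $\mathcal S$ of
\eqref{ode}. For $V\in\mathcal S$ put $\chi_V=V/W$. This is continuous on $[0,1)$,
with $\chi_{V_\ell}(0)=\delta_{\ell,0}$.

\begin{prop}\label{P1}
The function $(1-u)^{1-\sigma}W(u)$ is holomorphic and non-zero at $u=1$. For each
$V\in\mathcal S$, the function $V(x^2)$ is integrable on $(-1,1)$, and at $u=1$
one of the following holds:
\begin{itemize}
\item[\rm(a)] $\chi_V$ is a holomorphic function of $\sqrt{1-u}$;
\item[\rm(b)] $\chi_V\sim\beta(1-u)^{-\gamma}$ with $\beta\ne0$ and $\gamma\ge1/2$;
\item[\rm(c)] $\sigma$ is an integer, and $\chi_V-\beta\log(1-u)$ is holomorphic
for some $\beta\ne0$.
\end{itemize}
\end{prop}

\begin{proof}
In the variable $y=-\log u$, $W$ is the additive convolution of functions
$y^{a_i-1}h_i(y)$ with $h_i$ holomorphic and non-zero at $0$. This gives the first
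claim. At $u=1$, equation \eqref{ode} has exponents $0,1,\dots,m-2,\sigma-1$, and
it has $m-1$ independent holomorphic solutions \cite[\S2]{BH89}. So for
$\sigma\notin\mathbb Z$ every solution is a holomorphic function plus a multiple
of $W$. In particular the monodromy about $1$ changes each solution by a multiple
of $W$.

The monodromy and $W$ depend continuously on the real parameter $a_1>0$, so this
last statement persists for $\sigma\in\mathbb Z$. In that case
$V-\beta W\log(1-u)$ is single valued near $1$ for some $\beta$. It is holomorphic
there because no exponent is negative. The remaining claims follow from these two
descriptions of $V$, since $2\sigma$ is a positive integer.
\end{proof}

\subsection{Reduction of the matrix elements}

Let $d(x,y)$ be the distance from $0$ to the segment joining $x$ and $y$. Define
$\alpha^V_{j,k}$ by \eqref{alpha}, with ${\rm sgn}(y-x)$ replaced by
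\[
\epsilon_V(x,y)={\rm sgn}(y-x)\,\chi_V\big(d(x,y)^2\big).
\]
The array $\alpha^V_{j,k}$ is linear in $V$ and anti-symmetric, and it vanishes for
$j+k$ even. Also $\alpha^W_{j,k}=\alpha_{j,k}$. In the next proof we reduce
Mellin--Barnes integrands modulo differences, an idea familiar from the cohomology
of difference equations (see e.g.~\cite{LS91}).

\begin{prop}\label{P2}
There is a linear isomorphism $\mathbf c:\mathcal S\to\mathbb C^m$ with
$\mathbf c(W)=(c_0,\dots,c_{m-1})$ such that each $\alpha^V_{2j-1,2k}$ is a linear
form in $\mathbf c(V)$ with rational coefficients independent of $V$. If $q$ is
odd, then $1/\pi\in\mathbb Qc_0+\cdots+\mathbb Qc_{m-1}$.
\end{prop}

\begin{proof}
Consider vectors $b$ with $b_i\ge1$ and $b_i-a_i\in\mathbb Z$. The smallest one,
$b^0$, has entries $1$ and $3/2$, and $2|b^0|=2m+q$. Put
\[
B_b(t)=M_b(t)M_b(\half-t),\qquad
\mathcal R_b=\{RB_b:\ R\in\mathbb Q[t],\ \deg R\le2|b|-2\}.
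\]
Lowering $b_i$ by one multiplies $B_b$ by $(t+b_i-1)(b_i-\half-t)$, so the spaces
$\mathcal R_b$ increase with $b$. On their union define
\[
\Lambda_\ell(F)=\sum_{p\in\mathbb Z}\Res_{t=p}\,(t-p)^\ell F(t),\qquad
\lambda_\ell(F)=\half\Lambda_\ell\big(F(t)+F(\half-t)\big).
\]
There are no poles at positive integers. By the reflection formula and Stirling's
formula, both $M_b(t)$ and $M_b(\half-t)$ are $O(|t|^{-|b|})$ when
${\rm Re}\,t\le1/4$ and $t$ is at distance at least $1/4$ from the integers. So the
sums converge, and closing the contour to the left gives
\begin{equation}\label{l0}
\lambda_0(F)=\Lambda_0(F)=\frac1{2\pi}\int_{-\infty}^\infty F(\tfrac14+iy)\,dy .
\end{equation}
For $V=\sum\gamma_\ell V_\ell$ put $\lambda_V=\sum\gamma_\ell\lambda_\ell$. With
$F_r=(-1)^r(t-\frac14)^{2r}B_{b^0}$, define
$\mathbf c(V)=(\lambda_V(F_r))_{r=0}^{m-1}$. By \eqref{l0},
$\mathbf c(W)=(c_0,\dots,c_{m-1})$.

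We first show that for any $F\in\mathcal R_b$, $\lambda_V(F)$ is a rational linear
form in $\mathbf c(V)$. For a polynomial $R$ let
$G_R(t)=R(t)Q_b(t-1)(\half-t)^mB_b(t)$. By \eqref{M},
$G_R(t+1)-G_R(t)=(\mathcal TR)(t)B_b(t)$, where
\begin{align}
(\mathcal TR)(t)&=R(t+1)\,t^mQ_b(-\half-t)-R(t)\,(\half-t)^mQ_b(t-1),\nonumber\\
\mathcal Tt^d&=(-1)^m(d+2m-2|b|)\,t^{d+2m-1}+\text{lower terms}.\label{lead}
\end{align}
If $\deg R<2|b|-2m$, the sums defining $\lambda_\ell$ telescope and their boundary
terms tend to zero. Thus
\begin{equation}\label{exact}
\lambda_V\big((\mathcal TR)B_b\big)=0\qquad(\deg R<2|b|-2m).
\end{equation}
Suppose some $b_i\ge2$. Then $|b|\ge m+1$, so \eqref{exact} applies to
$E=\mathcal T(t-\frac34)$. This polynomial is invariant under $t\mapsto\half-t$, and
\[
E(1-b_i)=(\tfrac54-b_i)(1-b_i)^mQ_b(b_i-\tfrac32)\ne0 .
\]
Given $F=RB_b$, symmetrise $R$ under $t\mapsto\half-t$. Then subtract a rational
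multiple of $E$ so that the result vanishes at $1-b_i$, and hence also at
$b_i-\half$. This leaves every $\lambda_V(F)$ unchanged, and allows $b_i$ to be
lowered by one. Repeating, we reach $b=b^0$. There \eqref{lead} and \eqref{exact}
with $0\le d<q$ bring the degree of $R$ down to at most $2m-2$. A last
symmetrisation leaves a rational combination of the $F_r$, as required.

Next put $s=j-\half$. Summing over the signs of $x$ and $y$ gives
\begin{equation}\label{aV}
2\alpha^V_{2j-1,2k}=\iint_{0<u<v<1}(u^{s-1}v^{k-1}-u^{k-1}v^{s-1})V(u)W(v)\,du\,dv
+\chi_V(0)M(s)M(k).
\end{equation}
Let $F_{s,k}(t)=M(t)M(s+k-t)/(s-t)$. It lies in $\mathcal R_b$ for $b_i=a_i+j+k-1$,
because $s-t$ divides the polynomial $\Gamma(s+k-t)/\Gamma(\half-t)$. For
${\rm Re}\,t<s$,
\[
\frac{M(s+k-t)}{s-t}=\iint_{0<u<v<1}u^{s-t-1}v^{k-1}W(v)\,du\,dv .
\]
Hence $\Lambda_\ell(F_{s,k})$ is the first term of \eqref{aV} for $V=V_\ell$. The
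interchange of sum and integral is justified by the bound on $M$ on the circles
$|t-p|=1/4$.

Since $\Lambda_\ell$ is invariant under integer shifts, we may replace
$F_{s,k}(\half-t)$ by $F_{s,k}(s+k-t)=-F_{k,s}(t)$. The poles of this function at
$t=0,-1,\dots$ give the second term of \eqref{aV}. Its simple pole at $t=k$ gives
the third. Therefore $\alpha^V_{2j-1,2k}=\lambda_V(F_{s,k})$, which is a rational
form in $\mathbf c(V)$.

If $\mathbf c(V)=0$, then all moments of $W(x^2)W(y^2)\epsilon_V(x,y)$ vanish, so
$V=0$. Thus $\mathbf c$ is an isomorphism.

Finally take $b=b^0$ and $R=t^q$. The coefficient displayed in \eqref{lead} is
zero, so $(\mathcal TR)B_b\in\mathcal R_b$. The function $G_R$ is holomorphic in
the strip $1/4\le{\rm Re}\,t\le5/4$, and tends there to $(\pm i)^q$ as
${\rm Im}\,t\to\pm\infty$. By \eqref{l0} and Cauchy's theorem,
\[
\lambda_0\big((\mathcal TR)B_b\big)=\frac{i^q-(-i)^q}{2\pi i},
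\]
which is $\pm1/\pi$ for $q$ odd.
\end{proof}

\begin{thm}\label{T1}
For all $m$, $N$ and $L_1,\dots,L_m\ge1$ we have
$p_{N,N}=H_N(c_0,\dots,c_{m-1})$, where $H_N$ is a homogeneous polynomial of degree
$\lfloor N/2\rfloor$ with rational coefficients. Every $p_{N,k}$ is a polynomial in
$c_0,\dots,c_{m-1}$ of degree at most $\lfloor N/2\rfloor$ with rational
coefficients.
\end{thm}

\begin{proof}
Let $A^V$ be $A$ with $\alpha$ replaced by $\alpha^V$, and define
$H_N(\mathbf c(V))=C_N\det A^V$. By the duplication formula $M(s/2)M((s+1)/2)$ is
rational for integers $s\ge1$. So $C_N$ is rational for $N$ even, and each
$C_NM(j-\half)$ is rational for $N$ odd. Now apply Proposition~\ref{P2}.

By \cite[\S3.3]{FIK20}, the sum $\sum_k\zeta^{\lfloor k/2\rfloor}p_{N,k}$ is
obtained from $C_N\det A$ on replacing $\alpha_{2j-1,2k}$ by
\[
(\zeta-1)(\alpha_{2j-1,2k}-r_k\alpha_{2j-1,2k-2})+r_k'\delta_{j,k},
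\]
for certain rational $r_k,r_k'$ with $r_1=0$. This gives the second claim.
\end{proof}

\subsection{Multidimensional integral formula for $H_N$}

Let $\mathbb P$ and $\langle\cdot\rangle$ denote probability and average for the
normalised integrand in \eqref{FK}. Select the second, fourth, \dots\ of the
positive $x_l$, counting from the right. Likewise select the second, fourth, \dots\
of the negative $x_l$, counting from the left. This gives $n$ or $n-1$ points, and
in the latter case we add the point $0$. Denote the squares of these points by
$\xi_1,\dots,\xi_n$.

\begin{prop}\label{P4}
For every $V\in\mathcal S$,
\[
H_N(\mathbf c(V))=p_{N,N}\Big\langle\prod_{i=1}^n\chi_V(\xi_i)\Big\rangle .
\]
\end{prop}

\begin{proof}
Label the points in increasing order for this proof. De Bruijn's formula for an
anti-symmetric kernel \cite{dB55} gives
\[
\int_{x_1<\cdots<x_N}\det[x_l^{j-1}W(x_l^2)]\,\Pf[\epsilon_V(x_j,x_k)]\,dx
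=\Pf[\alpha^V_{j,k}].
\]
For $N$ odd, the first Pfaffian is bordered by ones and the second by the integrals
$\int x^{j-1}W(x^2)dx$. The chequerboard pattern of zeros reduces the right side to
$\det A^V$, exactly as in \eqref{FK}.

Suppose $x_{N-1}>0$. Then rows $N-1$ and $N$ of the first Pfaffian agree outside
their common $2\times2$ block. Subtract one row from the other, and likewise the
columns. This shows that the Pfaffian equals $\chi_V(x_{N-1}^2)$ times the Pfaffian
with these two points removed. In the same way, if $x_2<0$ we may remove $x_1,x_2$
and extract $\chi_V(x_2^2)$. The process ends with at most one point, giving the
factor $1$, or with two points of opposite sign, giving $\chi_V(0)$. So the
Pfaffian equals $\prod_i\chi_V(\xi_i)$.
\end{proof}

\section{Large $N$ Behaviour of Some Averages}\label{S3}

\subsection{Linear statistics}

Let $u_1>\cdots>u_N$ be the $x_l^2$ in decreasing order. Put
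\[
d\mu(u)=\frac{du}{\pi\sqrt{u(1-u)}}\quad(0<u<1),\qquad
X_f=\sum_{l=1}^Nf(u_l)-N\int f\,d\mu .
\]
Constants $C$ do not depend on $N$.

Our test functions are singular at the endpoints. Let $\Omega_\delta$ be the
complex $\delta$-neighbourhood of $[0,1]$, cut along $(-\infty,0]$ and
$[1,\infty)$. Let $\mathcal F$ consist of the functions $f$ on $[0,1]$ which, for
some $\delta>0$, extend holomorphically to $\Omega_\delta$ and continuously to its
boundary (each side of a cut separately), with
\[
f'(z)=O\big(1/(d\log^2d)\big)\qquad\text{as }d=|z(1-z)|\to0 .
\]
This is an algebra. It contains the real and imaginary parts of its members, and a
logarithm of each member having no zero on $[0,1]$.

It also contains $\chi_V$ in case (a) of Proposition~\ref{P1}, and
$\chi_V-\beta\log(1-u)$ in case (c). Indeed, near $0$ the function $\chi_V$ is a
rational function of $\log z$, finite at infinity, plus a remainder which is
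$O(|z|^{1/2})$ and has derivative $O(|z|^{-1/2})$.

We use the loop equation method of Johansson \cite{Jo98}, with bounds which are
uniform down to the smallest scales, in the spirit of \cite{BMP22}.

\begin{prop}\label{P5}
{\rm(i)} For $f\in\mathcal F$, the average $\langle e^{|X_f|}\rangle$ is bounded in
$N$, and $\langle e^{X_f}\rangle$ has a non-zero limit.

{\rm(ii)} If $h$ is continuous on $(0,1)$ and $h(u)=O(|\log(u(1-u))|)$, then
$X_h/N\to0$ in probability.
\end{prop}

\begin{proof}
Sum the Vandermonde determinant over the signs of the $x_l$. As shown in
\cite{BL15} and \cite[Theorem 2]{BF15}, the $u_l$ then have density proportional to
\[
\prod_lu_l^{e_l}W(u_l)\prod_{j<k,\ j\equiv k}(u_j-u_k).
\]
Here $\equiv$ is congruence modulo $2$, with $e_l=-1/2$ for $l\equiv N$ and $e_l=0$
otherwise. The function $\rho(u)=u(1-u)W'(u)/W(u)$ is continuous on $[0,1]$ and
holomorphic at $1$, and $\rho(1)=1-\sigma$.

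Fix $\delta>0$ and let
\[
\mathcal K=\{z:{\rm dist}(z,[0,1])=\delta\}\cup[-\delta,0)\cup(1,1+\delta].
\]
For $z\in\mathcal K$ put
\[
\eta(u)=\frac{u(1-u)}{z-u}=\frac{z(1-z)}{z-u}+u+z-1,\qquad
\mathcal D=\sum_l\eta(u_l)\frac{\partial}{\partial u_l}.
\]
The flows of ${\rm Re}\,\eta$ and ${\rm Im}\,\eta$ preserve $(0,1)$ and the
ordering. Changing variables along them and differentiating gives
\begin{equation}\label{loop}
\langle\mathcal D\Psi+T\Psi\rangle=0,\qquad
T=\sum_l\Big(\eta'(u_l)+\frac{\rho(u_l)+e_l(1-u_l)}{z-u_l}\Big)
+\sum_{j<k,\ j\equiv k}\frac{\eta(u_j)-\eta(u_k)}{u_j-u_k}.
\end{equation}
This holds whenever $\Psi$ is smooth in the interior, with $\Psi$ and all
$u_l(1-u_l)\partial\Psi/\partial u_l$ bounded.

Let $\kappa=\sqrt{z(z-1)}$, with the branch for which
$1/\kappa=\int d\mu(u)/(z-u)$. Define
\[
S=\sum_l\frac1{z-u_l},\quad \tilde S=\sum_l\frac{(-1)^l}{z-u_l},\quad
X(z)=\kappa^2\Big(S-\frac N\kappa\Big),\quad U=S+\frac N\kappa .
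\]
The second expression for $\eta$ gives $T=-\frac14X(z)U+\mathcal E$, where
\begin{equation}\label{E}
\mathcal E=\frac{N-2n-\kappa^2\tilde S^2}4+
\sum_l\Big(\frac{\eta'(u_l)}2+\frac{\rho(u_l)+e_l(1-u_l)}{z-u_l}\Big).
\end{equation}

The following bounds are uniform for $z\in\mathcal K$. The segment $[0,1]$ subtends
at $z$ an angle bounded away from $\pi$, so
\[
N+\sum_l|z-u_l|^{-1}\le C|U| .
\]
Also $|\kappa|^2+u(1-u)\le C|z-u|$ for $u\in[0,1]$. The alternating sum $\tilde S$
is bounded by the supremum plus the total variation of $1/(z-u)$, whence
$|\kappa^2\tilde S|\le C$. Together these give
\[
|\mathcal E|\le C|U|,\qquad
|\mathcal DU|\le C\sum_l|z-u_l|^{-2}\le C|U|^2,\qquad
|\mathcal DX_f|\le C|U| .
\]
Taking $\Psi=e^{sX_f}/U$ in \eqref{loop}, for real $s$, we obtain
\begin{equation}\label{ward}
\langle X(z)e^{sX_f}\rangle=\langle(\mathsf A_N+s\mathsf B_N)e^{sX_f}\rangle,\qquad
\mathsf A_N=\frac{4\mathcal E}U-\frac{4\mathcal DU}{U^2},\quad
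\mathsf B_N=\frac{4\mathcal DX_f}U .
\end{equation}
Here $\mathsf A_N$ and $\mathsf B_N$ are bounded uniformly in $N$, in $z$ and in
the $u_l$.

Choose $\delta$ to suit $f$. Integrating $f'$ round a circle shows that the jump of
$f$ across a cut, at distance $d$ from the endpoint, is $O(1/\log^2d)$. So Cauchy's
formula gives
\[
f(u)=\int_{\mathcal K}\frac{z(z-1)}{z-u}\,d\nu(z)\quad(0<u<1),\qquad
X_f=\int_{\mathcal K}X(z)\,d\nu(z),
\]
for a complex measure $\nu$ of finite total variation. Let
$\Phi_N(s)=\langle e^{sX_f}\rangle$. For real $f$, \eqref{ward} gives
$|\Phi_N'(s)|\le C(1+|s|)\Phi_N(s)$. Applied to ${\rm Re}f\pm{\rm Im}f$, this
bounds $\langle e^{|X_f|}\rangle$ for every $f\in\mathcal F$.

Polynomials belong to $\mathcal F$, so the empirical measure of the $u_l$ tends to
$\mu$ in probability. By interlacing the same holds for the odd and even labelled
points separately. Hence for fixed $z$, $\mathsf A_N$ and $\mathsf B_N$ tend in
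probability to constants $\mathsf A(z)$ and $\mathsf B(z)$, where
\begin{equation}\label{A}
\mathsf A(z)=2\kappa\int\Big(\frac{\eta'(u)}2+\frac{\rho(u)-(1-u)/4}{z-u}\Big)d\mu(u).
\end{equation}
Put $\mathsf a=\int\mathsf A\,d\nu$ and $\mathsf b=\int\mathsf B\,d\nu$. By
\eqref{ward}, the Cauchy--Schwarz inequality and dominated convergence,
$\Phi_N'(s)=(\mathsf a+s\mathsf b)\Phi_N(s)+o(1)$ uniformly on $[0,1]$. Therefore
$\Phi_N(1)\to e^{\mathsf a+\mathsf b/2}$, which proves (i).

For (ii) put $d_l=\min(u_l,1-u_l)$, and let $\mathcal M(t)$ be the number of $l$
with $d_l<t$. Equation \eqref{ward} with $s=0$ and $z=-t,\,1+t$ gives
$\langle\mathcal M(t)\rangle\le C(N\sqrt t+1)$.

In the unordered ensemble, the density of one $x_l$ given the others is
proportional to $W(x^2)|R(x)|$, with $R$ a polynomial of degree $N-1$. By Markov's
inequality for polynomials, $|R|$ is at least half its maximum over $[-1,1]$ on a
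subinterval of length $1/(2N^2)$. So this density is at most
$CN^{2\sigma+2}W(x^2)$. Consequently, for a large fixed $K$, all $d_l$ exceed
$N^{-K}$ with probability tending to one. On that event
\[
\sum_{d_l<\epsilon}|\log d_l|=\mathcal M(\epsilon)|\log\epsilon|
+\int_{N^{-K}}^\epsilon\mathcal M(t)\frac{dt}t .
\]
The right side has mean $O(N\sqrt\epsilon\,|\log\epsilon|+\log N)$. Together with
the convergence of the empirical measure, this gives (ii).
\end{proof}

\subsection{Alternate eigenvalues}

To pass from the $u_l$ to the $\xi_i$, we show that alternate gaps between the
eigenvalues cover half of any interval.

\begin{prop}\label{P6}
Let $J$ be the set of $x\in(-1,1)$ with an odd number of the $x_l$ to their right.
For every $g\in L^1(-1,1)$, we have $\int_Jg\to\half\int_{-1}^1g$ in probability.
\end{prop}

\begin{proof}
The functions $1/(z-x)$ with $z>1$ span a dense subspace of $L^1$, so it suffices
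to treat these. Put $x_0=1$, and put $x_{N+1}=-1$ if $N$ is odd. Including these
points, set
\[
\Theta(z)=\frac{\prod_{l\ \rm odd}(z-x_l)}{\prod_{l\ \rm even}(z-x_l)}
=\frac1{z-1}\exp\Big(-\int_J\frac{dx}{z-x}\Big).
\]
We must show, for each $\epsilon>0$, that the event
$\mathcal A=\{|\Theta(z)-(z^2-1)^{-1/2}|>\epsilon\}$ has probability tending to
zero.

Consider first the law $\mathbb P_0$ with $W=1$, which is the case $m=1$, $L_1=2$.
Condition on the even labelled points, and write
$\Theta(z)=\sum_{l\ \rm even}\omega_l/(z-x_l)$. The Dixon--Anderson theorem
\cite[\S4.2]{Fo10} states that if $(\omega_l)$ is Dirichlet with parameters
$(s_l)$, then the zeros $y_j$ of this sum have density proportional to
\[
\prod_{j<k}|y_j-y_k|\prod_{j,l}|y_j-x_l|^{s_l-1}
\]
on the interlacing region. This is the conditional law of the odd labelled points
if we take $s_l=2$ for $1\le l\le N$ and $s_l=1$ at the endpoints. So the
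$\omega_l$ are independent gamma variables with these shape parameters, divided by
their sum.

By Bernstein's inequality and interlacing, $\Theta(z)$ is within $\epsilon/2$ of
$N^{-1}\sum_{l=1}^N(z-x_l)^{-1}$, except with exponentially small probability. This
sum is in turn within $\epsilon/2$ of $(z^2-1)^{-1/2}$, except with probability
$O(e^{-N^2/C})$. The latter is the usual large deviation bound for a log-gas
\cite[\S2.6]{AGZ10}: the arcsine law is the unique minimiser of the logarithmic
energy on $[-1,1]$, with value $\log2$, and Selberg's integral gives the
normalisation $2^{-N^2/2+o(N^2)}$. Thus $\mathbb P_0(\mathcal A)=O(e^{-3\gamma N})$
for some $\gamma>0$.

Now let $\mathcal A'$ be the event $|X_{\log W}|\le\gamma N$. By
Proposition~\ref{P5}(ii) its probability tends to one under both $\mathbb P$ and
$\mathbb P_0$. On $\mathcal A'$ the density $d\mathbb P/d\mathbb P_0$ varies by a
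factor of at most $e^{2\gamma N}$. Hence
\[
\mathbb P(\mathcal A\cap\mathcal A')\le
e^{2\gamma N}\,\mathbb P_0(\mathcal A)/\mathbb P_0(\mathcal A')\to0 .\qedhere
\]
\end{proof}

\begin{cor}\label{C7}
Put $Z_f=\sum_{i=1}^nf(\xi_i)-n\int f\,d\mu$.

{\rm(i)} For $f\in\mathcal F$, the average $\langle e^{|Z_f|}\rangle$ is bounded,
and $\liminf_N|\langle e^{Z_f}\rangle|>0$.

{\rm(ii)} If $\sigma\ge1$, then $\langle Z_{\log(1-u)}\rangle$ tends to $+\infty$
and is $o(N)$.
\end{cor}

\begin{proof}
Let $\varepsilon(u)\in\{0,1,2\}$ count how many of the two numbers
$\#\{x_l>\sqrt u\}$ and $\#\{x_l<-\sqrt u\}$ are odd. Then
$2\#\{\xi_i>u\}=\#\{u_l>u\}-\varepsilon(u)$, so
\begin{equation}\label{xi}
\sum_if(\xi_i)=\frac12\sum_lf(u_l)-\Big(\frac N2-n\Big)f(0)
-\frac12\int_0^1f'(u)\varepsilon(u)\,du .
\end{equation}
Since $f'\in L^1$, the last term is bounded, and by Proposition~\ref{P6} it tends
in probability to a constant. Thus $Z_f-X_{f/2}$ is bounded, and tends in
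probability to a constant along each parity of $N$. So (i) follows from
Proposition~\ref{P5}(i).

For (ii) write $\log(1-u)=\log(2-u)-\int_1^2f_z(u)\,dz$, with $f_z(u)=1/(z-u)$. The
first term is in $\mathcal F$. It therefore suffices to treat
$\int_1^2\Delta_N(z)\,dz$, where $\Delta_N(z)=-\langle Z_{f_z}\rangle$. As $f_z$ is
positive and increasing, \eqref{xi} gives
\[
-\frac{\langle X(z)\rangle}{2\kappa^2}-\frac1{2\kappa}\le\Delta_N(z)\le\frac n\kappa .
\]
For $1<z\le2$ we have $\eta'\le1$. Also $\rho(u)\le C(1-u)$, because $\rho(1)\le0$.
So \eqref{E} gives $\mathcal E\le CN$. The identity $\langle T\rangle=0$ then gives
$\kappa^2\langle S^2\rangle\le N^2+CN$, whence $\langle X(z)\rangle\le C\kappa$.
Thus $-C/\kappa\le\Delta_N\le n/\kappa$, and $1/\kappa$ is integrable.

By (i), $\Delta_N(z)$ is bounded for each fixed $z$. So $\int\Delta_N\,dz=o(N)$ by
dominated convergence. By Fatou's lemma,
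\[
\liminf_N\int_1^2\Delta_N\,dz\ge
-\int_1^2\Big(\frac{\mathsf A(z)}{2z(z-1)}+\frac1{2\kappa}\Big)dz .
\]
Now $\kappa\int\eta'\,d\mu=\kappa-z+\half$, and as $z\downarrow1$ the probability
measure $\kappa\,d\mu(u)/(z-u)$ concentrates at $u=1$. So \eqref{A} gives
$\mathsf A(z)\to\frac32-2\sigma<0$, and the right side above is $+\infty$.
\end{proof}

\section{Transcendence}\label{S4}

\begin{thm}\label{T2}
Fix $m$ and $L_1,\dots,L_m\ge1$, and let $\mathcal N$ be any infinite set of
positive integers. Then $c_0,\dots,c_{m-1}$ are algebraic over the field
$\mathbb Q(p_{N,N}:N\in\mathcal N)$.
\end{thm}

\begin{proof}
In the coordinates $\mathbf c(V)$, the equations $H_N(\mathbf c(V))=p_{N,N}$ for
$N\in\mathcal N$ define an algebraic subset of $\mathcal S$ over the stated field.
This set contains $W$. Its isolated points have coordinates algebraic over that
field, so it suffices to show that $W$ is isolated. Suppose not. By
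Proposition~\ref{P4} there is then an irreducible complex algebraic curve
$\mathcal C\subset\mathcal S$ through $W$ such that
\begin{equation}\label{one}
\Big\langle\prod_{i=1}^n\chi_V(\xi_i)\Big\rangle=1
\qquad(V\in\mathcal C,\ N\in\mathcal N).
\end{equation}

We first show that $\mathcal C$ lies in the linear subspace $\mathcal S_0$ of
solutions of type (a) in Proposition~\ref{P1}. Parametrise a branch of $\mathcal C$
at $W$ as $W+\sum_{j\ge1}\tau^jV^{(j)}$. Suppose that $V^{(k)}$ is the first
coefficient not in $\mathcal S_0$. As a formal power series, write
\[
\log\Big(1+\sum_{j\ge1}\tau^j\chi_{V^{(j)}}\Big)=\sum_{j\ge1}\tau^jf_j .
\]
Then $f_1,\dots,f_{k-1}$ and $f_k-\chi_{V^{(k)}}$ belong to the algebra
$\mathcal F$. The average in \eqref{one} is the diagonal of a multilinear form on
$\mathcal S$, so it may be expanded in $\tau$ term by term. This gives, modulo
$\tau^{k+1}$,
\[
\exp\Big(-n\sum_{j<k}\tau^j\int f_j\,d\mu\Big)=
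\Big\langle\exp\sum_{j<k}\tau^jZ_{f_j}\Big\rangle
+\tau^k\Big\langle\sum_if_k(\xi_i)\Big\rangle .
\]
Take logarithms and compare the coefficients of $\tau^k$. We find that
$\langle\sum_if_k(\xi_i)\rangle$ is a fixed polynomial in the joint moments of
$Z_{f_1},\dots,Z_{f_{k-1}}$. By Corollary~\ref{C7}(i) it is bounded for
$N\in\mathcal N$.

Suppose $V^{(k)}$ is of type (b). Then ${\rm Re}(f_k/\beta)$ is continuous on
$[0,1)$, tends to $+\infty$ at $1$, and has infinite $\mu$-integral. So it lies
above polynomials of arbitrarily large $\mu$-integral. Corollary~\ref{C7}(i) then
gives $n^{-1}|\langle\sum_if_k(\xi_i)\rangle|\to\infty$, a contradiction.

Suppose $V^{(k)}$ is of type (c). Then
\[
\Big\langle\sum_if_k(\xi_i)\Big\rangle
=n\int f_k\,d\mu+\beta\langle Z_{\log(1-u)}\rangle+O(1).
\]
By Corollary~\ref{C7}(ii) this tends to infinity in modulus, whether or not the
integral vanishes. This is again a contradiction. So the branch lies in
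$\mathcal S_0$, and by irreducibility so does $\mathcal C$.

We now use the fact that an affine algebraic curve is unbounded. A branch of
$\mathcal C$ at infinity has a parametrisation on a punctured disc,
\[
V(\tau)=\tau^{-k}\big(V^\infty+O(\tau)\big),\qquad k\ge1,\quad
0\ne V^\infty\in\mathcal S_0 .
\]
Write $\chi_\tau=\chi_{V(\tau)}$. For each $u\in[0,1]$ the linear function
$V\mapsto\chi_V(u)$ equals $1$ at $W$. So $\chi_\tau(u)$ does not vanish
identically in $\tau$.

Each zero $(\tau,u)$ with $0<u<1$ is therefore a simple zero, in $\tau$, of
$\partial_\tau^j\chi_\tau(u)$ for some $j\ge0$. By the implicit function theorem
these zeros lie on countably many smooth arcs $\tau=\tau(u)$. The endpoints $u=0,1$
contribute only finitely many $\tau$. Hence for almost every $\tau$ in the disc,
$\chi_\tau$ has no zero on $[0,1]$.

For such $\tau$ we have $f=\log\chi_\tau\in\mathcal F$, and \eqref{one} reads
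$\exp(n\int f\,d\mu)\langle e^{Z_f}\rangle=1$. Letting $N\to\infty$ in
$\mathcal N$, Corollary~\ref{C7}(i) gives
\begin{equation}\label{zero}
\int\log|\chi_\tau|\,d\mu=0\qquad\text{for almost every }\tau .
\end{equation}
On the other hand, $\tau^k\chi_\tau(u)$ is holomorphic near $\tau=0$ and bounded
uniformly in $u$. By Jensen's formula, the mean of the left side of \eqref{zero}
over a small circle $|\tau|=r$ is at least
\[
k\log(1/r)+\int\log|\chi_{V^\infty}|\,d\mu .
\]
The last integral is finite. Indeed $\chi_{V^\infty}$ is analytic and not
identically zero on $(0,1)$, and it behaves like a power of $|\log u|$ at $0$ and a
power of $1-u$ at $1$. So the mean is positive for all small $r$, which contradicts
\eqref{zero}.
\end{proof}

\begin{cor}\label{C}
Fix $m$ and $L_1,\dots,L_m\ge1$. If all the $c_r$ are algebraic, then so is every
$p_{N,k}$. Otherwise $p_{N,N}$ is transcendental for all but finitely many $N$. The
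second alternative holds whenever $L_1+\cdots+L_m$ is odd.
\end{cor}

\begin{proof}
The first claim follows from Theorem~\ref{T1}. If $p_{N,N}$ is algebraic for
infinitely many $N$, then Theorem~\ref{T2} shows that all the $c_r$ are algebraic.
If $\sum_iL_i$ is odd then $q$ is odd, and this is excluded by
Proposition~\ref{P2} and the transcendence of $\pi$.
\end{proof}

\begin{remark}
By Theorems~\ref{T1} and~\ref{T2}, the $p_{N,N}$ for any infinite set of $N$
generate a field of the same transcendence degree as
$\mathbb Q(c_0,\dots,c_{m-1})$. This degree depends only on $m$ and $q$. The proof
gives no bound on the exceptional $N$ in Corollary~\ref{C}.
\end{remark}

\begin{remark}
We expect the second alternative to hold for every $q\ge1$. By \eqref{c}, the
constant $c_r$ for $(m,q)$ equals the combination $c_{r+1}+c_r/16$ for $(m+1,q)$.
It would therefore be enough to find one transcendental $c_r$ in each of the cases
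$m=q=2,4,6,\dots$.
\end{remark}

\section{Some special cases}\label{S5}

\subsection*{$\bullet$ All $L_i$ even}

The integrand in \eqref{c} is a rational function, and its residue at $y=i/4$ shows
that each $c_r$ is rational. Theorem~\ref{T1} then reduces to the rationality
results of \cite{FK18,FIK20}.

\subsection*{$\bullet$ Exactly one $L_i$ odd}

Let
\[
\phi(t)=\frac{\Gamma(t)\Gamma(1/2-t)}{\Gamma(1/2+t)\Gamma(1-t)},\qquad
\Res_{t=-j}\phi(t)=\binom{2j}j^216^{-j}.
\]
By partial fractions, the $F_r$ span the same rational space as the symmetrisations
of $\phi(t)/(1-t)$ and $\phi(t)/(\half-t)^r$ for $1\le r<m$. Summing residues, and
using ${}_2F_1(\half,\half;2;1)=4/\pi$, we see that the $c_r$ may be replaced by
\[
\frac1\pi\qquad\text{and}\qquad
\sum_{j\ge0}\binom{2j}j^2\frac{16^{-j}}{(2j+1)^r}\quad(r=1,\dots,m-1).
\]
For $r=1$ this is Ramanujan's series for $4\mathcal G/\pi$. Hence for $m=2$, any
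odd $L_1$, any even $L_2$ and any $N$, the number
$\pi^{\lfloor N/2\rfloor}p_{N,N}$ is a polynomial in $\mathcal G$ of degree at most
$\lfloor N/2\rfloor$ with rational coefficients. This is the pattern seen in
\cite{FK18} for $(L_1,L_2)=(1,2)$ and $N\le4$. By Corollary~\ref{C} these
probabilities are transcendental for all large $N$, and no information about
$\mathcal G$ is needed.

\subsection*{$\bullet$ $m=2$ with $L_1$ and $L_2$ odd}

Let $K'(k)$ be the complementary complete elliptic integral of the first kind. For
$L_1=L_2=1$ we have $W(k^2)=(2/\pi)K'(k)$. By Parseval's formula, the integrals of
$u^{-1/2}W^2$ and $u^{1/2}W^2$ equal $\lambda_0(RB_{b^0})$ with
$R=(t+\half)^2(1-t)^2$ and $R=t^2(1-t)^2$ respectively. With $t=\frac14+iy$ we have
$\mathcal T(t-\frac34)=\frac9{256}-\frac14y^2-y^4$, so \eqref{exact} gives
\[
\frac8{\pi^2}\int_0^1K'(k)^2\,dk=\frac{45}{128}c_0+\frac78c_1,\qquad
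\frac8{\pi^2}\int_0^1k^2K'(k)^2\,dk=\frac9{128}c_0-\frac18c_1 .
\]
These relations are invertible. So for all odd $L_1,L_2$, every $p_{N,k}$ is a
rational polynomial in the two left sides. For example, $L_1=L_2=1$ gives
\[
p_{2,2}=\frac2{\pi^2}\int_0^1(1-3k^2)K'(k)^2\,dk .
\]
The integral $\int_0^1K'(k)^2dk$ equals $8L(f,3)$, where
$f=\eta(2\tau)^4\eta(4\tau)^4$ is the newform of weight $4$ and level $8$
(cf.~\cite{RWZ15}). Thus the first case left undecided by Corollary~\ref{C} would
follow from the transcendence of $L(f,3)/\pi^2$.

\end{document}
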